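\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\Tr{\mathrm{Tr}\,}
\def\D{\mathrm{D}}
\def\G{\mathrm{G}}
\def\GGE{\mathrm{GGE}}
\def\cS{\mathcal{S}}

\begin{document}
\title{Extensive increase of the diagonal entropy in quantum quench without eigenstate thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For isolated lattice fermions, it is proved that a quench to a quadratic Hamiltonian increases the diagonal entropy extensively whenever some macroscopic observable changes in time.
The initial state is arbitrary, and the eigenstate thermalization hypothesis is not assumed.
For translation-invariant interacting Gibbs states at high temperature or weak coupling, the diagonal entropy is determined with an error that is bounded uniformly in the system size: it is that of the Gaussian state with the same two-point function.
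For a single band with conserved particle number, it therefore equals the full entropy of the generalized Gibbs ensemble up to this error.
An interacting integrable example shows that no extensive bound can hold for all post-quench Hamiltonians.
\end{abstract}

\section{Introduction}

The second law forbids the entropy of an isolated system to decrease, but it does not say how much entropy a rapid process creates.
Mori~\cite{Mori} studied this question for a quantum quench, a sudden change of the Hamiltonian from $H_i$ to $H_f$.
He showed that the thermodynamic entropy grows in proportion to the system size $N$, and called this strict irreversibility.
For the diagonal entropy he reached the same conclusion when both Hamiltonians obey the eigenstate thermalization hypothesis (ETH).
He asked whether it remains true without the ETH, in particular for integrable systems.

In this paper, we answer this question affirmatively for all quadratic fermionic post-quench Hamiltonians, and negatively for general Hamiltonians.
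We then go beyond lower bounds and determine the amount of the increase for interacting initial states, whose overlaps with the final eigenstates are not known.

Section~\ref{sec:entropy} defines the entropies, and Sec.~\ref{sec:previous} reviews earlier work.
The results are stated in Sec.~\ref{sec:problem}.
Three inequalities are prepared in Sec.~\ref{sec:inequality}, and the results are derived from them in Sec.~\ref{sec:main}.
Section~\ref{sec:discussion} describes what is left open.

\section{Definitions of the entropies}
\label{sec:entropy}

We describe $n$ fermionic degrees of freedom by Hermitian Majorana operators $\gamma_1,\dots,\gamma_{2n}$ with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$.
The product over an index set $A$, in increasing order, is denoted by $\gamma_A$.
An operator is even if it contains only $\gamma_A$ with $|A|$ even.

A set of \emph{modes} is a family $\eta_1,\dots,\eta_n$ of annihilation operators that are linear in the $\gamma_a$ and obey the canonical anticommutation relations.
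A quadratic Hamiltonian has a set of normal modes, in which $H_f=\sum_k\varepsilon_kn_k+\mathrm{const}$ with $n_k=\eta_k^\dagger\eta_k$.
Let $\rho_\D$ be the diagonal part of a state $\rho$ in the Fock basis of these modes.
With $S(\rho):=-\Tr\rho\ln\rho$, the diagonal entropy~\cite{Polkovnikov} is $S_\D(\rho):=S(\rho_\D)$.
If the spectrum is degenerate, the Fock basis is the customary choice of eigenbasis, and we shall see in Sec.~\ref{sec:fail} that the choice matters.

We study
\beq
\Delta S_\D:=S_\D(\rho)-S(\rho)=S(\rho\|\rho_\D),
\eeq
where $S(\rho\|\sigma):=\Tr\rho(\ln\rho-\ln\sigma)$.
If the initial state is diagonal in the eigenbasis of $H_i$, and $\rho$ is obtained from it by a quench or any other unitary process, then $\Delta S_\D$ is the change of the diagonal entropy.

Two reference states will be needed.
The generalized Gibbs ensemble (GGE)~\cite{Rigol} $\rho_\GGE$ is the state in which the $n_k$ are independent and have the same means as in $\rho$.
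Its entropy $S_\GGE(\rho)$ satisfies
\beq
S(\rho)\leq S_\D(\rho)\leq S_\GGE(\rho).
\label{eq:order}
\eeq
The Gaussian state $\rho_\G$ is the state obeying Wick's theorem with the same covariance matrix as $\rho$,
\beq
M_{ab}:=\tfrac{i}{2}\Tr\rho[\gamma_a,\gamma_b].
\eeq

For translation-invariant systems, we take a $d$-dimensional torus with $N=L^d$ cells and $q$ fermions per cell, so that $n=qN$.
A \emph{lattice Hamiltonian} is a translation-invariant sum of Hermitian even terms of finite range, with couplings independent of $L$.
We take $L$ large compared with the range.

A \emph{block} is a set of momenta $B=\{k,-k\}$, and there are at most $N$ blocks.
The space $\mathbb{R}^{2n}$ of Majorana labels is the orthogonal sum of the subspaces $E_B$ spanned by the waves $\cos(k\cdot x)$ and $\sin(k\cdot x)$ in each of the $2q$ components.
The projector $P_B$ onto $E_B$ satisfies
\beq
(P_B)_{aa}\leq 2/N.
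\label{eq:flat}
\eeq
We call a set of modes \emph{Bloch modes} if each mode is built from a single $E_B$.
A block then carries at most $2q$ modes.
Translation-invariant real matrices preserve each $E_B$, so every quadratic lattice Hamiltonian, with or without pairing, has Bloch normal modes.

\section{Previous results on the diagonal entropy}
\label{sec:previous}

The derivation in Ref.~\cite{Mori} bounds $S(\rho\|\rho_\D)$ from below by the large-deviation rate function of a macrovariable in $\rho_\D$.
The ETH, in the exponential form of Ref.~\cite{Tasaki}, makes this rate positive.
The derivation also assumes that the density of the relative R\'enyi entropy is continuous in its index.

For integrable systems, Santos, Polkovnikov, and Rigol~\cite{Santos} observed numerically that $S_\D$ is extensive but differs extensively from $S_\GGE$.
For pure states that excite quasiparticles in pairs, $S_\D=S_\GGE/2$ to leading order~\cite{Gurarie,Collura,Kormos,Alba}.
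Bertini, Tartaglia, and Calabrese~\cite{Bertini} found ratios between $1/2$ and $1$ for Gaussian states without pair structure.
For every Slater determinant, $S_\D\geq S_\GGE/2$ follows from the entropy bound of Anari, Oveis Gharan, and Vinzant~\cite{Anari}.
These analytic results rely on a Gaussian initial state or on the special structure of its overlaps.

Non-Gaussian states are known to become \emph{locally} Gaussian under suitable free dynamics~\cite{Gluza,Murthy}.
This does not determine $S_\D$, since the paired states above relax locally to the GGE although $S_\D$ is only half of $S_\GGE$.
For the same reason, the theory of the specific entropy of infinite-volume steady states~\cite{JPT,JPS} gives no lower bound on $S_\D$.

\section{Problem to be solved}
\label{sec:problem}

We ask whether $\Delta S_\D$ is extensive without the ETH and, if it is, what its value is.
We consider macrovariables $X/N$ with
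\beq
X=\sum_{j=1}^NO_j,\qquad \|O_j\|\leq1.
\label{eq:X}
\eeq
Each $O_j$ is Hermitian and even, and is built from a set $A_j$ of at most $m$ Majorana operators.
Each $A_j$ intersects at most $g$ of these sets, counting itself.
We write $x(t):=\Tr(e^{-iH_ft}\rho e^{iH_ft}X)/N$.

We shall prove the following three statements.

\begin{description}
\item[(I) Strict irreversibility.]
For every state $\rho$, every quadratic $H_f$, every choice of its normal modes, and all times $t,t'$,
\beq
\Delta S_\D\geq\frac{N}{16gm}\,[x(t)-x(t')]^2.
\label{eq:I}
\eeq
Moreover, let $H_i$ and $H_f$ be lattice Hamiltonians, with $H_f$ quadratic and $[H_i,H_f]\neq0$ for all large $L$.
If $\rho\propto e^{-\beta H_i}$ with any $0<\beta<\infty$, then $\liminf_{L\to\infty}\Delta S_\D/N>0$.

\item[(II) Value of the increase.]
Let $K_0$ be a quadratic lattice Hamiltonian, let $K_1$ be any lattice Hamiltonian, and let $0<\epsilon\leq1$.
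There is $\lambda_0>0$, independent of $L$, such that for $|\lambda|\leq\lambda_0$ and every set of Bloch modes, the state $\rho\propto e^{-K_0-\lambda K_1}$ satisfies
\beq
S\bigl(\rho_\D\|(\rho_\G)_\D\bigr)\leq\epsilon,
\qquad
|S_\D(\rho)-S_\D(\rho_\G)|\leq\epsilon.
\label{eq:II}
\eeq

\item[(III) Failure in general.]
There is a quench between integrable spin chains, starting from a Gibbs state, in which the magnetization changes extensively but $\Delta S_\D\leq\ln(N+1)$.
\end{description}

The choice $K_0=0$, $K_1=H_i$, $\lambda=\beta$ in (II) covers any interaction at high temperature.
A nonzero $K_0$ covers weak interaction at any fixed positive temperature.
We stress that (\ref{eq:II}) concerns total entropies, not entropies per cell.

\section{Inequalities for the relative entropy}
\label{sec:inequality}

\subsection{Change of a macrovariable under dephasing}

The first inequality follows the chain-rule method of Marton~\cite{Marton}, whose quantum version for product states is given in Ref.~\cite{DePalma}.
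The additional point is that even a completely delocalized fermion mode has a bounded commutator with $X$.

Put $Z_k:=1-2n_k$, and define $\rho_0:=\rho$ and $\rho_k:=(\rho_{k-1}+Z_k\rho_{k-1}Z_k)/2$.
Then $\rho_n=\rho_\D$ and $S(\rho_k)-S(\rho_{k-1})=S(\rho_{k-1}\|\rho_k)$.
With $\delta_k:=\rho_{k-1}-\rho_k$, Pinsker's inequality gives $\sum_k\|\delta_k\|_1^2\leq2\Delta S_\D$.
Since $Z_k\delta_kZ_k=-\delta_k$, we have
\beq
|\Tr X\delta_k|=\tfrac12|\Tr(X-Z_kXZ_k)\delta_k|\leq\tfrac12\|[Z_k,X]\|\,\|\delta_k\|_1.
\eeq
The Schwarz inequality then yields
\beq
|\Tr X(\rho-\rho_\D)|^2\leq\tfrac12\Delta S_\D\sum_k\|[Z_k,X]\|^2.
\label{eq:chain}
\eeq

We can write $Z_k=i\gamma'_{2k-1}\gamma'_{2k}$, where $\gamma'_\mu=\sum_ao_{\mu a}\gamma_a$ and $o$ is an orthogonal matrix.
Fix $\mu$ and put $Q_j:=i[\gamma'_\mu,O_j]$.
Because $O_j$ is even, only the terms with $a\in A_j$ contribute.
Hence $Q_j$ is Hermitian, odd, and supported on $A_j$, and $\|Q_j\|^2\leq4\sum_{a\in A_j}o_{\mu a}^2$.
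Odd operators with disjoint supports anticommute, so
\beq
\|[\gamma'_\mu,X]\|^2=\Bigl\|\frac12\sum_{j,l}\{Q_j,Q_l\}\Bigr\|
\leq\sum_{A_j\cap A_l\neq\emptyset}\|Q_j\|\|Q_l\|
\leq g\sum_j\|Q_j\|^2.
\eeq
As $\sum_\mu o_{\mu a}^2=1$, the sum of the left-hand side over $\mu$ is at most $4gmN$.
By the Leibniz rule, $\sum_k\|[Z_k,X]\|^2\leq8gmN$.
Substituting this into (\ref{eq:chain}), we obtain
\beq
|\Tr X(\rho-\rho_\D)|^2\leq4gmN\,\Delta S_\D.
\label{eq:transport}
\eeq

\subsection{Distance between the dephased state and a Gaussian state}
\label{sec:gauss}

We use the Grassmann representation of fermionic operators~\cite{Bravyi}.
The \emph{symbol} of $O=\sum_Ao_A\gamma_A$ is $\sum_Ao_A\xi_A$, where the $\xi_a$ are Grassmann generators.
Let $\|\cdot\|_2$ be the Euclidean norm of the coefficients.
We need the following standard facts.
\begin{itemize}
\item The symbol map and $\|\cdot\|_2$ are compatible with orthogonal changes of the generators, and the symbol of $O$ has squared norm $2^{-n}\Tr O^\dagger O$.
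\item For operators built from disjoint sets of generators, the symbol of the product is the product of the symbols.
\item Multiplication by $\sum_aw_a\xi_a$ has operator norm $(\sum_a|w_a|^2)^{1/2}$ with respect to $\|\cdot\|_2$.
\end{itemize}

For an even state $\rho$, the symbol of $2^n\rho$ is even with constant term $1$.
It can therefore be written as
\beq
e^{W_2}e^V,\qquad W_2=i\sum_{a<b}M_{ab}\xi_a\xi_b,\qquad V=\sum_{|A|\geq4}v_A\xi_A.
\eeq
By Wick's theorem, $e^{W_2}$ is the symbol of $2^n\rho_\G$.
The $v_A$ are, up to signs, the higher cumulants of $\rho$ in real space.

In this subsection we assume that $M$ is translation invariant and that, for some $0<\kappa\leq1/2$ and $R\geq1$,
\beq
\|M\|\leq1-2\kappa,\qquad
\sum_A|v_A|R^{|A|}\leq N,\qquad
\theta:=\frac{2e^5(2/\kappa)^{2q}}{R^4}\leq\frac12.
\label{eq:condition}
\eeq
Let $\bar\rho$ be the average of $\rho$ over conjugations by all products of the block parities $\prod_{k\in B}Z_k$.
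We shall show that $\bar\rho$ is close to $\rho_\G$ on the whole system.

\paragraph{Orthogonal decomposition.}
Choose generators adapted to the subspaces $E_B$.
The symbol of $2^n\bar\rho$ consists of those monomials of $e^{W_2}e^V$ that have even degree in every block.
Operators that are even in every block can be treated as ordinary operators on the tensor product of the block Fock spaces, by ordering the modes block by block.
Since $M$ preserves each $E_B$, we have $\rho_\G=\bigotimes_B\sigma_B$.
The eigenvalues of $\sigma_B$ are products of factors $(1\pm m_j)/2$, one for each mode, with $|m_j|\leq\|M\|$.
Each factor is at least $\kappa$.

For a set $\cS$ of $s$ blocks, let $n_\cS\leq2qs$ be its number of modes, and put $\sigma_\cS:=\bigotimes_{B\in\cS}\sigma_B$.
Let $F_\cS$ be the symbol of $2^{n_\cS}\sigma_\cS$.
Let $Y_\cS$ be the part of $e^V$ that has positive even degree in every block of $\cS$ and degree zero in all other blocks.
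Define the Hermitian operator $\Delta_\cS$ by requiring that $2^{n_\cS}\Delta_\cS$ have the symbol $F_\cS Y_\cS$.
Then
\beq
\bar\rho=\sum_\cS\Delta_\cS\otimes\sigma_{\cS^c},\qquad\Delta_\emptyset=1.
\label{eq:decomposition}
\eeq

The partial trace of $\Delta_\cS$ over any block in $\cS$ vanishes, because each of its monomials has positive degree in that block.
Insert (\ref{eq:decomposition}) twice into $\Tr\bar\rho^2\rho_\G^{-1}$.
If a block $B$ belongs to only one of the two sets, the factor $\sigma_B$ of the other term cancels $\sigma_B^{-1}$, and the trace over $B$ vanishes.
Only equal sets remain, and hence
\beq
\Tr\bar\rho^2\rho_\G^{-1}=\sum_\cS\Tr\Delta_\cS^2\sigma_\cS^{-1}
\leq\sum_\cS(2\kappa)^{-n_\cS}\|F_\cS Y_\cS\|_2^2.
\eeq
In suitable generators, $F_\cS$ is a product of $n_\cS$ factors $1+im_j\xi'_{2j-1}\xi'_{2j}$.
Thus $\|F_\cS Y_\cS\|_2\leq2^{n_\cS}\|Y_\cS\|_2$, and
\beq
\Tr\bar\rho^2\rho_\G^{-1}\leq\sum_\cS(2/\kappa)^{2q|\cS|}\|Y_\cS\|_2^2.
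\label{eq:chi}
\eeq

\paragraph{Size of each term.}
The next estimate is a Gram-type bound, as used in constructive fermionic field theory~\cite{GK}.
Let $s\geq1$, and let $\Pi_\cS$ be the algebra homomorphism that sets all generators outside $\cS$ to zero.
By (\ref{eq:flat}), it maps a real-space generator $\xi_a$ to a linear form of squared norm at most
\beq
\delta:=\min\{1,2s/N\}.
\eeq
Multiplication by $\Pi_\cS\xi_A$ therefore has norm at most $\delta^{|A|/2}$.

Now rescale all generators by a factor $z\geq1$.
The rescaled $\Pi_\cS e^V$ has norm at most $\exp[\sum_A|v_A|(z\sqrt\delta)^{|A|}]$.
The element $Y_\cS$ is an orthogonal component of $\Pi_\cS e^V$, and all its monomials have degree at least $2s$.
It follows that
\beq
\|Y_\cS\|_2\leq z^{-2s}\exp\Bigl[\sum_A|v_A|(z\sqrt\delta)^{|A|}\Bigr].
\eeq
We choose $z=R\delta^{-1/4}$.
Since $|A|\geq4$, we have $(z\sqrt\delta)^{|A|}\leq R^{|A|}\delta$, so the exponent is at most $N\delta\leq2s$.
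This gives
\beq
\|Y_\cS\|_2^2\leq\Bigl(\frac{2e^4s}{R^4N}\Bigr)^s.
\label{eq:Y}
\eeq

There are at most $(eN/s)^s$ sets of $s$ blocks, and this number exactly compensates the factor $(s/N)^s$ in (\ref{eq:Y}).
From (\ref{eq:chi}) and the standard bound $S(\rho\|\sigma)\leq\ln\Tr\rho^2\sigma^{-1}$, we obtain
\beq
S(\bar\rho\|\rho_\G)\leq\ln\sum_{s\geq0}\theta^s=\ln\frac1{1-\theta}\leq2\theta\ln2.
\label{eq:gauss}
\eeq

\paragraph{Passage to the diagonal entropy.}
For any Bloch modes, $\rho$ and $\bar\rho$ have the same diagonal part.
Monotonicity of the relative entropy thus gives
\beq
S\bigl(\rho_\D\|(\rho_\G)_\D\bigr)\leq2\theta\ln2.
\label{eq:gaussD}
\eeq
By (\ref{eq:decomposition}), the reduced state of $\bar\rho$ on $B$ is $\sigma_B+\Delta_{\{B\}}$.
Therefore
\beq
S_\D(\rho)-S_\D(\rho_\G)=-S\bigl(\rho_\D\|(\rho_\G)_\D\bigr)-\sum_B\Tr\Delta_{\{B\}}\ln(\sigma_B)_\D.
\label{eq:difference}
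\eeq

For a single block we use the Gram bound without rescaling.
Since $\delta\leq2/N$ and $|A|\geq4$,
\beq
\|Y_{\{B\}}\|_2\leq\exp\Bigl[\sum_A|v_A|\delta^{|A|/2}\Bigr]-1\leq e^{4/(NR^4)}-1\leq\frac{8}{NR^4}.
\eeq
The Schwarz inequality bounds the trace norm as
\beq
\|\Delta_{\{B\}}\|_1\leq\|F_{\{B\}}Y_{\{B\}}\|_2\leq4^q\|Y_{\{B\}}\|_2,
\eeq
and $\|\ln(\sigma_B)_\D\|\leq2q\ln(1/\kappa)\leq\kappa^{-2q}$.
The sum in (\ref{eq:difference}) is thus at most $8(2/\kappa)^{2q}R^{-4}=4e^{-5}\theta$ in absolute value.
Together with (\ref{eq:gaussD}), this shows that
\beq
|S_\D(\rho)-S_\D(\rho_\G)|\leq2\theta.
\label{eq:entropy}
\eeq

\subsection{Cumulants of Gibbs states}
\label{sec:cumulant}

We now verify the first two conditions in (\ref{eq:condition}) for $\rho\propto e^{-K_0-\lambda K_1}$.
Summability of fermionic cumulants at weak coupling is known~\cite{Salmhofer}.
We derive the precise form needed here from a differential inequality, in the spirit of the majorant method of Ref.~\cite{BK}.

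Dropping constants, write
\beq
K_0=\sum_{b<c}T_{bc}\gamma_b\gamma_c,\qquad K_1=\sum_{|C|\leq r}h_C\gamma_C,
\eeq
with $T$ antisymmetric and Hermitian.
Choose $J>0$, independent of $L$, such that $\sum_c|T_{bc}|\leq J$ and $\sum_{C\ni b}|h_C|\leq J$ for all $b$.

For $0\leq t\leq1$, the symbol of $e^{-t(K_0+\lambda K_1)}$ is even and has a positive constant term.
We write it as $e^{W(t)}$.
For $\lambda=0$, the exponent $W^0(t)$ is a constant plus a quadratic form with covariance $iM^0(t)=-\tanh(tT)$.
In particular, $\|M^0(t)\|\leq\tanh J$.

The function $y\mapsto\tanh(ty)$ is analytic and bounded on $|\mathrm{Im}\,y|\leq1$, uniformly in $t$.
Its polynomial approximations on $[-J,J]$ therefore converge exponentially fast.
As $T$ has finite range, the entries of $M^0(t)$ decay exponentially with distance.
Hence $\sum_b|M^0_{ab}(t)|\leq\mu$ for a constant $\mu$ independent of $a$, $t$, and $L$.

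Left multiplication by $\gamma_b$ acts on symbols as $\xi_b+\partial_b$, where $\partial_b$ is the left derivative.
Put $U:=W-W^0$ and $\ell_b:=\xi_b+\partial_bW^0$.
Differentiating in $t$ and subtracting the equation for $W^0$, we find $U(0)=0$ and
\begin{align}
\dot U=&-\sum_{b<c}T_{bc}\bigl[\ell_b(\partial_cU)+(\partial_bU)\ell_c+(\partial_bU)(\partial_cU)+\partial_b\partial_cU\bigr]\nonumber\\
&-\lambda\sum_Ch_C\Bigl[\prod_{b\in C}\bigl(\xi_b+(\partial_bW)+\partial_b\bigr)\Bigr]1.
\label{eq:flow}
\end{align}
The ordered product in the second line expands into a signed sum over the at most $r^r$ partitions of $C$.
A part $\{b\}$ contributes the factor $\ell_b+\partial_bU$.
A larger part $G$ contributes $\prod_{b\in G}\partial_b$ applied to $W$.

For $p\geq1$, we use the submultiplicative norm $|f|_p:=\sum_A|f_A|p^{|A|}$.
It satisfies $|\partial_bf|_p\leq|f|_p$ and $\sum_b|\partial_bf|_p=\partial_p|f|_p$.
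Define
\beq
u_a:=|\partial_aU|_p,\qquad u:=\max_au_a,\qquad u_a':=\partial_pu_a=\sum_b|\partial_b\partial_aU|_p.
\eeq
We also have $|\ell_b|_p\leq(1+\mu)p$ and $\sum_b|\partial_a\ell_b|\leq1+\mu$.

Suppose that $u\leq1$, and apply $\partial_a$ to (\ref{eq:flow}).
In the first line, the first two terms together contribute at most $J(1+\mu)(u+pu_a')$.
Each of the other two contributes at most $Ju_a'$.
In the second line, every factor has norm at most $(\mu+2)p$.
The derivative of a factor whose part contains $b$ has norm at most $|\partial_a\ell_b|+|\partial_b\partial_aU|_p$, because $W^0$ has degree two.
Summing over $C\ni b$ and then over $b$, we arrive at
\beq
|\partial_a\dot U|_p\leq C_1(u+pu_a')+C_2|\lambda|p^{r-1}(1+u_a'),
\label{eq:majorant}
\eeq
where $C_1:=J(\mu+3)$ and $C_2:=Jr^r(\mu+2)^r$.

Given $R\geq1$, we let the weight decrease as $p(t):=Re^{(C_1+1)(1-t)}$.
Put $\zeta:=C_2|\lambda|p(0)^{r-1}$, and assume $\zeta e^{C_1}<1$.
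The coefficient of $u_a'$ in (\ref{eq:majorant}) is then at most $(C_1+1)p=-\dot p$, so this term is cancelled by the decrease of $p$.
Along $p(t)$, the upper right derivative of $u$ is at most $C_1u+\zeta$ as long as $u\leq1$.
By Gronwall's inequality and continuity, $u\leq\zeta e^{C_1}<1$ on the whole interval.
At $t=1$ we have shown that
\beq
\max_a|\partial_aU(1)|_R\leq C_3|\lambda|,
\label{eq:cumulant}
\eeq
with $C_3$ depending on $R$ but not on $L$.

The polynomial $V$ is the part of $U(1)$ of degree at least four, and the quadratic part of $U(1)$ gives $M-M^0(1)$.
Thus (\ref{eq:cumulant}) implies
\beq
\sum_A|v_A|R^{|A|}\leq2qRC_3|\lambda|N,\qquad
\|M\|\leq\tanh J+C_3|\lambda|.
\label{eq:verified}
\eeq

\section{Strict irreversibility without eigenstate thermalization}
\label{sec:main}

\subsection{Derivation of (I)}

The evolution generated by $H_f$ changes neither $\rho_\D$ nor $S(\rho)$.
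Applying (\ref{eq:transport}) at time $t$, we obtain
\beq
\bigl|x(t)-\Tr\rho_\D X/N\bigr|\leq(4gm\,\Delta S_\D/N)^{1/2}.
\eeq
The triangle inequality gives (\ref{eq:I}).
No translation invariance, clustering, or stationarity has been used.
In particular, $\rho$ may be the outcome of an arbitrary interacting process that ends with the Hamiltonian $H_f$.

We turn to Gibbs states.
Suppose that $\Delta S_\D/N\to0$ along a sequence of sizes.
Along a subsequence, $\rho$ converges locally to an even state $\omega$ of the infinite system.
This is a KMS state for the dynamics $\tau^i$ generated by $H_i$~\cite[Sec.~5.3]{BR}.
Let $\tau^f$ be the dynamics generated by $H_f$, and let $\mathcal{L}_i=i[H_i,\cdot\,]$ and $\mathcal{L}_f=i[H_f,\cdot\,]$ be the generators.

For a local Hermitian even operator $O$, let $X$ be the sum of all translates of $\mathcal{L}_fO$.
Up to normalization, it has the form (\ref{eq:X}).
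It is a commutator with $H_f$, so $\Tr\rho_\D X=0$.
By (\ref{eq:transport}) and translation invariance, $\omega(\mathcal{L}_fO)=0$.
For odd $O$ the same holds because $\omega$ is even.
Now $\mathcal{L}_f$ maps local operators to local operators, and $\omega(\tau^f_tO)$ is an entire function of $t$ because $H_f$ is quadratic.
All its derivatives at $t=0$ vanish, so $\omega$ is invariant under $\tau^f$.

We use the following standard theorem~\cite[Sec.~5.3]{BR}.
If a KMS state at $\beta\neq0$ has a faithful GNS representation, every automorphism that preserves the state commutes with its dynamics.
The fermion algebra is simple, so all its representations are faithful.
Hence $\tau^i$ and $\tau^f$ commute.

Differentiation gives $\mathcal{L}_i\mathcal{L}_fO=\mathcal{L}_f\mathcal{L}_iO$ for every local $O$.
By the Jacobi identity, $[H_i,H_f]$ commutes with every $\gamma_a$ on a large torus.
It is then a multiple of the identity, and being traceless it is zero.
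This contradicts the assumption and completes the proof of (I).

\subsection{Derivation of (II)}

Put $\kappa:=(1-\tanh J)/4$, and choose $R$ so that $\theta=\epsilon/2$.
By (\ref{eq:verified}), the conditions (\ref{eq:condition}) hold for all $|\lambda|\leq\lambda_0$, with $\lambda_0>0$ independent of $L$.
Then (\ref{eq:gaussD}) and (\ref{eq:entropy}) give (\ref{eq:II}).

Since $S(\rho_\G)-S(\rho)=S(\rho\|\rho_\G)$, the result can be written as
\beq
\Bigl|\Delta S_\D-S(\rho\|\rho_\G)-\sum_B\bigl[S_\D(\sigma_B)-S(\sigma_B)\bigr]\Bigr|\leq\epsilon.
\label{eq:formula}
\eeq
The quantity $S(\rho\|\rho_\G)$ is the nonfreeness of the initial state~\cite{GM}, and all of it is converted into diagonal entropy.
Each term of the sum involves at most $2q$ modes and is fixed by the two-point function.

The same formula holds after translation-invariant quadratic driving of any duration, with $\rho$ the final state and with the same $\lambda_0$.
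Indeed, such an evolution commutes with the map $\rho\mapsto\rho_\G$ and sends Bloch modes to Bloch modes, and (\ref{eq:II}) holds for all Bloch modes.

As an application, let $q=1$, let $H_i$ conserve the particle number, and let the $\eta_k$ be plane waves.
Then $\rho_\G=\rho_\GGE$.
From (\ref{eq:order}), (\ref{eq:II}), and Pinsker's inequality, we obtain
\beq
S_\GGE(\rho)-\epsilon\leq S_\D(\rho)\leq S_\GGE(\rho),
\qquad
\|\rho_\D-\rho_\GGE\|_1\leq\sqrt{2\epsilon}.
\label{eq:GGE}
\eeq
Thus the ratio $S_\D/S_\GGE$ tends to $1$, and the two ensembles are close for all bounded observables, including nonlocal ones.
In contrast, $S(\rho\|\rho_\GGE)\geq\Delta S_\D$ is extensive by (I) whenever $[H_i,H_f]\neq0$.

The bounds (\ref{eq:GGE}) also hold for the exact infinite-time average whenever every block parity is a function of $H_f$.
In that case $\rho$ and $\bar\rho$ have the same time average, and monotonicity can be applied to (\ref{eq:gauss}).
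An example is the chain with $\varepsilon_k=-2\cos k-\nu$, where $\nu$ is transcendental and $L$ is an odd prime; prime lengths were used in a similar way in Ref.~\cite{Tasaki}.
To see this, let $w_k$ be the differences of the occupation numbers of two Fock states of equal energy.
Transcendence gives $\sum_kw_k=0$ and $\sum_k(w_k+w_{-k})e^{ik}=0$.
Irreducibility of the cyclotomic polynomial makes $w_k+w_{-k}$ independent of $k$, and hence zero.

\subsection{Derivation of (III)}
\label{sec:fail}

The counterexample is ordinary Larmor precession.
Let $H_0=J\sum_j\mathbf{S}_j\cdot\mathbf{S}_{j+1}$ be the spin-$1/2$ Heisenberg ring with $N$ sites and total spin $\mathbf{S}$.
For $b>0$, consider
\beq
H_i=H_0-bS^x,\qquad H_f=H_0-bS^z,\qquad\rho\propto e^{-\beta H_0}e^{\beta bS^x}.
\eeq
We take any joint eigenbasis of $H_0$, $\mathbf{S}^2$, and $S^z$, as the Bethe ansatz does.

Delete the matrix elements of $\rho$ between different eigenvalues of $S^z$.
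The operator $e^{\beta bS^x}$ acts in the same way on all multiplets of a given spin, so the result is a function of $H_0$, $\mathbf{S}^2$, and $S^z$.
It therefore equals $\rho_\D$.
The deletion is an average over $N+1$ unitary conjugations, which implies $\Delta S_\D\leq\ln(N+1)$.

On the other hand, convexity of the logarithm of the partition function in $b$, together with $\|H_0\|\leq3|J|N/4$, gives
\beq
\beta b\,\Tr\rho S^x\geq N\bigl[\ln\cosh(\beta b/2)-\tfrac32\beta|J|\bigr].
\eeq
For large $b$ the right-hand side is a positive multiple of $N$.
This magnetization is reversed at time $\pi/b$ and vanishes in $\rho_\D$, which proves (III).

Similar counting shows why the Fock basis must be specified in (I) and (II).
For nearest-neighbor hopping on the $L\times L$ torus, every many-body energy has the form $-2\sum_{j=0}^{L-1}w_j\cos(2\pi j/L)$ with integers $0\leq w_j\leq2L$.
There are at most $(2L+1)^L$ distinct levels.
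In an eigenbasis that diagonalizes the time-averaged state, $\Delta S_\D\leq L\ln(2L+1)=o(N)$.

\section{Discussion}
\label{sec:discussion}

For quadratic post-quench Hamiltonians, strict irreversibility of the diagonal entropy needs neither the ETH nor an assumption on R\'enyi entropies.
Any macroscopic motion is sufficient.
At high temperature or weak coupling, the increase is given by (\ref{eq:formula}) with an error that does not grow with the system.
In this regime, the extensive part of $S_\GGE-S_\D$ comes entirely from Gaussian correlations inside the momentum blocks.

Two problems remain.
The first is the range of (\ref{eq:formula}).
Our proof needs small cumulants and a covariance matrix bounded away from purity.
We have not shown that the formula holds at strong coupling and low temperature, or for ground states.
There we have only the lower bounds in (I).

The second concerns interacting post-quench Hamiltonians without the ETH.
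By (III), some further hypothesis is necessary.
The inequality (\ref{eq:chain}) supplies a sufficient one, since it holds for any commuting Hermitian unitaries $Z_k$ that label the eigenbasis: it is enough that $\sum_k\|[Z_k,X]\|^2=\mathcal{O}(N)$ for a macrovariable that changes in time.
We do not know whether such operators exist for interacting Bethe-ansatz models.

\end{document}
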